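\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Clin}{\mc C_{\text{lin}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Linear Capacity Region of $K$-Receiver Broadcast Packet Erasure Channels with Feedback and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the broadcast packet erasure channel with $K$ receivers, ACK/NACK feedback, and a Markov state that the transmitter learns with unit delay. We determine its capacity region under linear coding for every $K$, every such channel and every packet length. The characterization is a max-flow min-cut theorem for a single time slot. Its cuts include those behind the classical outer bounds, but for $K\geq3$ there are more. A stationary random scheme without virtual queues attains the region. For three receivers the region reduces to an explicit linear program with six cuts per receiver and $34$ coding operations. Some of these operations split a packet into two halves. We give a channel on which they attain the sum capacity among all codes, while no scalar linear code does.
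\end{abstract}

\section{Introduction}

Feedback tells the transmitter of a broadcast packet erasure channel (BPEC) who has overheard which packet, and so allows one coded packet to serve several receivers. For two receivers and no memory, the resulting capacity region was found in \cite{GT}. For $K$ receivers one can let the receivers cooperate along a chain. The channel becomes physically degraded, feedback stops being useful \cite{ElGamal}, and one obtains the permutation outer bound. It was shown in \cite{Wang,GGT} that this bound is met for three receivers, for symmetric channels, and for independent erasures under a fairness condition on the rates. For the remaining channels, \cite{Wang} gives an inner bound.

Channel memory was added in \cite{HRS}, which gives inner and outer bounds for two receivers and a Markov state. The outer bound is achievable with the coding operations of \cite{WH,KW}. The two-receiver problem is treated in full, for visible and hidden states, in \cite{HS}.

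All of these schemes are linear, and each is built around a network of virtual queues designed for the case at hand. A systematic way to find the best linear scheme was introduced in \cite{WH}. There, packets are classified by their position relative to a list of message and knowledge spaces, and the ranks of these spaces are tracked by a linear program. The method solves two-session problems, although the relay model of \cite{HW} already needs $154$ packet types. To our knowledge, the linear capacity region for three or more receivers was not known beyond the cases in which it meets the outer bounds above.

The main contribution of this paper is the linear capacity region for any number of receivers and any Markov state. The key is to separate two spaces at each receiver: the span $U_k$ of what it has received, and the larger space $V_k$ that also contains its own message. The transmitter has to choose the position of a packet relative to $V_1,\ldots,V_K$ only. If the packet is otherwise random, the spaces $U_k$ need not be tracked, and decodability is governed by a min-cut condition. Decoding constraints, time and feedback all disappear from the optimization.

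For three receivers we list all cuts and all useful packet positions. This gives a finite linear program for arbitrary memory and arbitrary correlation among the receivers.

Both results are about linear codes, in the wide sense of maps that are linear on bits. We also give an outer bound for all codes and an example in which it is met, but we do not claim that linear codes are optimal in general. For $K\geq4$ we have no bound on the dimension of the auxiliary spaces in our formula.

Several ingredients come from earlier work. The spaces $V_k$ underlie the code alignment of \cite{Wang} and the tokens of \cite{GGT}. Random coefficients are used as in \cite{Ho}. Our cuts are what representation theorists call subfunctors, and the min-cut argument is in the spirit of the formula for non-commutative rank in \cite{FR}. The three-receiver reduction uses the solution of the four-subspace problem \cite{GP}. Three- and four-subspace decompositions have been applied to computation problems without feedback in \cite{YJ} and \cite{Sun}.

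Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:converse} and~\ref{sec:ach} contain the converse and the coding scheme. Section~\ref{sec:three} treats three receivers, and Section~\ref{sec:disc} gives an example and two extensions.

\section{Notation and System Model}
\label{sec:model}

\subsection{Notation}
We write $[K]=\{1,\ldots,K\}$ and $a^+=\max(a,0)$, and $\mathbf 1\{\cdot\}$ is the indicator function. Vector spaces have finite dimension and are over $\F_2$ unless we say otherwise. For $C\subseteq[K]$ we put $V_C=\sum_{j\in C}V_j$, while $W_C$ and $Y_C$ denote tuples of random variables. Intersections are taken before sums. We often use the modular law: if $A\subseteq B$, then $B\cap(A+D)=A+B\cap D$.

\subsection{System Model}
The transmitter holds independent uniform messages $W_1,\ldots,W_K$, where $W_k$ has $B_k$ bits and is intended for receiver $k$. In slot $t=1,\ldots,n$ it sends a packet $X_t$ of $L$ bits. The packet reaches a random set $T_t\subseteq[K]$. Thus $Y_{k,t}=X_t$ if $k\in T_t$, and $Y_{k,t}$ is an erasure otherwise.

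The channel has a state $S_t$ in a finite set $\mc S$. Given the messages, the packet $X_t$ and all earlier events, the law of $(S_t,T_t)$ depends only on $S_{t-1}$. The states form an irreducible Markov chain, started in its stationary distribution $\pi$ independently of the messages. We define
\begin{align}
P_s(T)=\Pr[T_t=T\mid S_{t-1}=s],\qquad p_C(s)=\sum_{T:\,T\cap C\neq\emptyset}P_s(T).
\end{align}
This contains the visible-state model of \cite{HRS,HS}. The memoryless channel is the case $|\mc S|=1$.

Let $G_t=(S_0,S_1,T_1,\ldots,S_t,T_t)$ be the history. The packet $X_t$ is a function of the messages and $G_{t-1}$. Receiver $k$ decodes from $Y_k^n$ and $G_n$. This is the public feedback model of \cite{GGT}. Describing $G_n$ takes a bounded number of bits per slot, which is negligible for long packets. The rates are $R_k=B_k/(nL)$. The capacity region $\mc C$ is the closure of the set of rate vectors that can be reached with vanishing error probability.

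A code is \emph{linear} if, for each value of $G_{t-1}$, the packet $X_t$ is an $\F_2$-linear function of the message bits. The corresponding capacity region is $\Clin$. A linear code is \emph{scalar} if messages and packets consist of symbols of $\F_{2^L}$ and the functions are $\F_{2^L}$-linear.

For a linear code, let $\Omega_k$ be the space of linear forms in the bits of $W_k$. We identify a packet with the subspace of $\Omega_1\oplus\cdots\oplus\Omega_K$ spanned by its $L$ forms, and put
\begin{align}
U_k(t)=\sum_{\tau\leq t:\ k\in T_\tau}X_\tau,\qquad V_k(t)=\Omega_k+U_k(t).
\end{align}
Receiver $k$ can decode exactly when $U_k(n)=V_k(n)$.

\subsection{Cuts, Actions and Flows}
An \emph{arrangement} $V=(V_1,\ldots,V_K)$ is a $K$-tuple of subspaces of a vector space that they together span. A \emph{morphism} $\varphi:V\to V'$ is a linear map with $\varphi(V_k)\subseteq V'_k$ for all $k$. The morphisms from $V$ to $V'$ form a vector space $\Hom(V,V')$.

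A \emph{selector} for receiver $k$ is a rule $\Lambda$ that assigns to every arrangement $V$ a subspace $\Lambda(V)\subseteq V_k$, such that
\begin{align}
\varphi(\Lambda(V))\subseteq\Lambda(V')\quad\text{for every morphism }\varphi:V\to V'. \label{eq:functor}
\end{align}
It is a \emph{cut} if $\Lambda(V)\neq V_k$ for at least one $V$. For instance, the intersection of $V_k$ with any expression formed from $V_1,\ldots,V_K$ by sums and intersections is a selector.

An \emph{action} $A=(V,X)$ is an arrangement together with a subspace $X\subseteq V_{[K]}$ of dimension at most $L$. For $T\subseteq[K]$, let $X_k^T=X$ if $k\in T$ and $X_k^T=0$ otherwise. Let $V^T$ be the arrangement with $V_k^T=V_k+X_k^T$. For a selector $\Lambda$ of receiver $k$, define
\begin{align}
M_\Lambda(A,T)=V_k\cap\big(\Lambda(V^T)+X_k^T\big),\qquad
f_\Lambda(A,T)=\dim M_\Lambda(A,T)-\dim\Lambda(V). \label{eq:flow}
\end{align}
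The identity map is a morphism $V\to V^T$, so $\Lambda(V)\subseteq M_\Lambda(A,T)$. We call $f_\Lambda$ the \emph{flow} across $\Lambda$. It counts the dimensions of $V_k$ that are delivered or that move into the selected subspace.

\begin{example}
For $k\notin C$, the rule $\Lambda(V)=V_k\cap V_C$ is a cut, which we call a \emph{coalition cut}. By Appendix~\ref{app:cuts}, its flow is
\begin{align}
f_\Lambda(A,T)=\mathbf 1\{T\cap(C\cup\{k\})\neq\emptyset\}\,\big(\dim X\cap V_{C\cup\{k\}}-\dim X\cap V_C\big). \label{eq:coalflow}
\end{align}
\end{example}

\section{Main Results}
\label{sec:main}

\begin{thm}
\label{thm:main}
For every $K$ and $L$, the region $\Clin$ is the closure of the set of rate vectors $R\geq0$ with the following property. There are a finite set $\mc A$ of actions and a distribution $P(A|s)$ on $\mc A$ for each state $s$, such that
\begin{align}
LR_k\leq\sum_{s\in\mc S}\pi_s\sum_{A\in\mc A}P(A|s)\sum_{T\subseteq[K]}P_s(T)\,f_\Lambda(A,T) \label{eq:main}
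\end{align}
for every receiver $k$ and every cut $\Lambda$ of that receiver.
\end{thm}

For a given $\mc A$ only finitely many cuts have to be checked (Remark~\ref{rem:finite}). For $K=2$, the cuts of receiver $k$ are $0$ and $V_1\cap V_2$. Let $x_s$ and $y_s$ be the mean values of $\dim(X\cap V_1)/L$ and $\dim(X\cap V_2)/L$ in state $s$. Then \eqref{eq:main} gives the outer bound of \cite{HRS}, which is the two-receiver capacity region.

Now let $K=3$, and let $\{k,j,l\}=\{1,2,3\}$. Write $\Delta=V_1\cap V_2\cap V_3$. The \emph{parameter vector} of an action consists of the $14$ numbers
\begin{align}
x&=\dim X, & i_k&=\dim X\cap V_k, & o_k&=\dim X\cap(V_j+V_l),\nonumber\\
e_k&=\dim X\cap(V_k+V_j\cap V_l), & c_k&=\dim X\cap V_j\cap V_l, & d&=\dim\bigcap_{h=1}^3(V_h+X)-x-\dim\Delta. \label{eq:param}
\end{align}

Table~\ref{tab:types} lists $16$ actions. They are built from two kinds of blocks. The first is a line, spanned by a vector $u_C$, that lies in $V_k$ exactly for $k\in C$. The second is a plane with $V_k$ spanned by $z_k$, where $z_1+z_2+z_3=0$. In each row the arrangement is the direct sum of the blocks that appear, and a prime marks a second copy of the plane. Row~7 is defined over $\F_4$, with $\omega\notin\F_2$.

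Permuting the receivers in the table yields a set $\mc P$ of $34$ parameter vectors. Let $\Theta$ be the convex hull of $0$ and the vectors $P/x(P)$, $P\in\mc P$. Finally, put $q_k(s)=P_s(\{k\})$ and $q_*(s)=\sum_{|T|\geq2}P_s(T)$.

\begin{table}[t]
\centering
\caption{Actions for three receivers. A triple of digits lists the values for $k=1,2,3$.}
\label{tab:types}
\begin{tabular}{|c|l|c|c|c|c|c|r|}
\hline
Vector & Generators of $X$ & $x$ & $i_k$ & $o_k$ & $e_k$ & $c_k$ & $d$\\ \hline
$P_1$ & $u_{123}$ & 1&111&111&111&111&$-1$\\
$P_2$ & $u_{23}$ & 1&011&111&111&100&0\\
$P_3$ & $u_{12}+u_{13}$ & 1&100&111&111&000&1\\
$P_4$ & $u_{12}+u_{13}+u_{23}$ & 1&000&111&111&000&2\\
$P_5$ & $z_1$ & 1&100&111&100&000&0\\
$P_6$ & $z_1+u_{23}$ & 1&000&111&100&000&1\\
$P_7$ & $z_1+\omega z_2$ & 1&000&111&000&000&1\\
$P_8$ & $z_1+z_2'$ & 1&000&111&000&000&0\\
$P_9$ & $u_1$ & 1&100&011&100&000&0\\
$P_{10}$ & $u_1+u_{23}$ & 1&000&011&100&000&1\\
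$P_{11}$ & $u_1+z_2$ & 1&000&011&000&000&0\\
$P_{12}$ & $u_2+u_3$ & 1&000&100&000&000&0\\
$P_{13}$ & $u_1+u_2+u_3$ & 1&000&000&000&000&0\\ \hline
$P_{14}$ & $u_{12}+u_{13},\ \ u_{12}+u_{23}$ & 2&111&222&222&000&1\\
$P_{15}$ & $z_2+u_{23},\ \ z_3$ & 2&011&222&111&000&1\\
$P_{16}$ & $z_1,\ \ z_2$ & 2&111&222&111&000&0\\ \hline
\end{tabular}
\end{table}

\begin{thm}
\label{thm:three}
Let $K=3$ and let $L$ be even. Then $\Clin$ is the set of $R\geq0$ for which there is a vector $\theta_s\in\Theta$ for each state $s$ such that, whenever $\{k,j,l\}=\{1,2,3\}$,
\begin{align}
R_k&\leq\sum_s\pi_s\,p_{k}\,i_k \label{eq:c1}\\
R_k&\leq\sum_s\pi_s\,p_{kj}\,(o_l-i_j) \label{eq:c2}\\
R_k&\leq\sum_s\pi_s\,p_{123}\,(x-o_k) \label{eq:c3}\\
R_k&\leq\sum_s\pi_s\big[q_k(e_k-c_k)+q_j(e_j-i_j)+q_l(e_l-i_l)+q_*(d+i_k)\big] \label{eq:c4}\\
R_k&\leq\sum_s\pi_s\big[q_j(o_l-e_j)+q_l(o_j-e_l)+(q_k+q_*)(o_j+o_l-i_1-i_2-i_3-d)\big]. \label{eq:c5}
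\end{align}
In the summand for $s$, the probabilities are those of state $s$ and the parameters are the entries of $\theta_s$. For odd $L$ the same region is an outer bound on $\Clin$. For any $L$, scalar linear codes satisfy these constraints with $\Theta$ formed from rows $1$--$13$ only.
\end{thm}

Constraints \eqref{eq:c1}--\eqref{eq:c3} come from the coalition cuts and are the analogues of the two-receiver constraints. The other two have no such analogue. Constraint \eqref{eq:c4} comes from the cut $V_1\cap V_2\cap V_3$, the supply of combinations that serve all three receivers at once. Constraint \eqref{eq:c5} comes from the cut $V_k\cap V_j+V_k\cap V_l$, which is generated by what receiver $k$ shares with one other receiver at a time.

\section{The Converse}
\label{sec:converse}

\subsection{Linear Codes}
For a selector $\Lambda$ of receiver $k$ and a subspace $U\subseteq V_k$, define the \emph{backlog}
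\begin{align}
\Phi_\Lambda(V,U)=\dim V_k-\dim\big(U+\Lambda(V)\big).
\end{align}
The next lemma, proved in Appendix~\ref{app:step}, is used in both directions of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:step}
For every action $A=(V,X)$, every $T$ and every $U\subseteq V_k$,
\begin{align}
\Phi_\Lambda(V,U)-\Phi_\Lambda(V^T,U+X_k^T)=\dim\frac{U+M_\Lambda(A,T)}{U+\Lambda(V)}. \label{eq:step}
\end{align}
In particular, the left side lies between $0$ and $f_\Lambda(A,T)$.
\end{lemma}

Consider a linear code with error probability $P_e<1/2$ and a cut $\Lambda$ of receiver $k$. Write $\Phi(t)=\Phi_\Lambda(V(t),U_k(t))$.

We first show that $\Phi(0)=B_k$. Suppose that $\Lambda(V(0))$ contains a vector $v\neq0$. The spaces $V_j(0)=\Omega_j$ are independent, so for any arrangement $V'$ and any $v'\in V'_k$ there is a morphism $V(0)\to V'$ that sends $v$ to $v'$. By \eqref{eq:functor}, $\Lambda(V')=V'_k$ for all $V'$, which is impossible for a cut. Hence $\Lambda(V(0))=0$ and $\Phi(0)=B_k$.

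Next consider a history for which $\Phi(n)>0$. Then $\Omega_k\not\subseteq U_k(n)$, so some nonzero linear form in $W_k$ is independent of what receiver $k$ has seen. Given this history, the receiver errs with probability at least $1/2$. Since $\Phi(n)\leq B_k$, we get $\mathbb E\,\Phi(n)\leq2P_eB_k$.

The action $A_t=(V(t-1),X_t)$ is a function of $G_{t-1}$, and $V(t)=V(t-1)^{T_t}$. Therefore
\begin{align}
(1-2P_e)B_k&\leq\sum_{t=1}^n\mathbb E\,[\Phi(t-1)-\Phi(t)]
\stackrel{(a)}{\leq}\sum_{t=1}^n\mathbb E\,f_\Lambda(A_t,T_t)
\stackrel{(b)}{=}n\sum_s\pi_s\sum_AP(A|s)\sum_TP_s(T)f_\Lambda(A,T).
\end{align}
Step $(a)$ is Lemma~\ref{lem:step}. In $(b)$ we put $P(A|s)=\frac1n\sum_t\Pr[A_t=A\mid S_{t-1}=s]$ and use the Markov chain $A_t-S_{t-1}-T_t$. This distribution has finite support and does not depend on $k$ or $\Lambda$. So $(1-2P_e)R$ satisfies \eqref{eq:main}, which proves the converse part of Theorem~\ref{thm:main}.

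\subsection{Arbitrary Codes}
The coalition cuts also constrain nonlinear codes. The following is the $K$-receiver form of the converse in \cite{HRS}. We include its proof in Appendix~\ref{app:outer} for completeness.

\begin{prop}
\label{prop:outer}
If $R\in\mc C$, there are functions $h_s:2^{[K]}\to[0,1]$, nonincreasing under inclusion, such that
\begin{align}
R_k\leq\sum_s\pi_s\,p_{C\cup\{k\}}(s)\,\big[h_s(C)-h_s(C\cup\{k\})\big]\qquad\text{for all }C\subseteq[K],\ k\notin C. \label{eq:outer}
\end{align}
\end{prop}

\section{Achievable Scheme}
\label{sec:ach}

\subsection{Probabilistic Scheme}
Fix $\mc A$, $P(A|s)$ and $R$ that satisfy \eqref{eq:main}, and let $B_k=\lfloor nLR_k\rfloor$. We write $A=(V^A,X^A)$ for an action. In slot $t$ the transmitter does the following.
\begin{enumerate}
\item It draws an action $A_t$ from $P(\cdot|S_{t-1})$.
\item It draws $\varphi_t$ uniformly from $\Hom(V^{A_t},V(t-1))$.
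\item It sends $X_t=\varphi_t(X^{A_t})$, that is, the images of a basis of $X^{A_t}$, padded with zeros.
\end{enumerate}
An action thus serves as a small template, which a random morphism copies into the current arrangement. Step~2 amounts to picking a random solution of a linear system. The scheme is defined even when the current arrangement lacks some blocks of the template, so no rule for empty queues is needed. For now, the random choices come from a seed known to all terminals.

\subsection{Analysis}
Fix a receiver $k$. Let $\mc I$ be the finite set of pairs $(A,v)$ with $A\in\mc A$ and $v\in V_k^A$. For $J\subseteq\mc I$ define the selectors
\begin{align}
\Gamma_{A,v}(V)=\{\varphi(v):\varphi\in\Hom(V^A,V)\},\qquad\Lambda_J=\sum_{(A,v)\in J}\Gamma_{A,v},
\end{align}
and let $\Phi_J(t)=\Phi_{\Lambda_J}(V(t),U_k(t))$. By Lemma~\ref{lem:step}, $\Phi_J(t)$ never increases with $t$. Since $\Lambda_\emptyset=0$, the number of dimensions that receiver $k$ still needs is $\Phi_\emptyset(t)$.

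The next lemma says that a backlog falls by the full flow of the template, unless it is close to the backlog of a larger selector. It is proved in Appendix~\ref{app:drift}.

\begin{lemma}
\label{lem:drift}
Condition on the events before slot $t$. Suppose that $\Phi_J(t-1)\geq\Phi_{J'}(t-1)+w$ for every $J'$ obtained by adding one element to $J$. Then, with probability at least $1-|\mc I|\,2^{-w}$,
\begin{align}
\Phi_J(t-1)-\Phi_J(t)\geq f_{\Lambda_J}(A_t,T_t). \label{eq:drift}
\end{align}
\end{lemma}

Put $r=LR_k$ and $w=\eta n$ for a fixed $\eta>0$. With probability tending to one, both of the following hold.
\begin{itemize}
\item[(i)] For all $t\leq n$ and all $J$, inequality \eqref{eq:drift} holds whenever the hypothesis of Lemma~\ref{lem:drift} does.
\item[(ii)] For all $J$ such that $\Lambda_J$ is a cut, and all $0\leq t_1\leq t_2\leq n$,
\begin{align}
\sum_{t_1<t\leq t_2}f_{\Lambda_J}(A_t,T_t)\geq(t_2-t_1)\,r-w/2.
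\end{align}
\end{itemize}
Statement (i) follows from a union bound. For (ii), the process $(A_t,T_t)$ is stationary and ergodic, and the mean flow is at least $r$ by \eqref{eq:main}. By the strong law, all partial sums up to time $n$ are within $o(n)$ of their means.

Assume (i), (ii) and $w\geq2r$. We claim that for all $J$ and all $t\leq n$,
\begin{align}
\Phi_J(t)\leq\beta_J(t):=(n-t)\,r+2w\,(|\mc I|-|J|+1). \label{eq:claim}
\end{align}
We use downward induction on $|J|$. If $\Lambda_J$ is not a cut, then $\Phi_J=0$ and there is nothing to prove. Otherwise, suppose that $\Phi_J(t_2)>\beta_J(t_2)$. Let $t_1<t_2$ be the last time before $t_2$ at which $\Phi_J(t_1)\leq\beta_J(t_1)-w$. Such a time exists because $\Phi_J(0)\leq nr$. For $t_1<t\leq t_2$ and every one-element extension $J'$ of $J$, the induction hypothesis gives
\begin{align}
\Phi_J(t)>\beta_J(t)-w=\beta_{J'}(t)+w\geq\Phi_{J'}(t)+w.
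\end{align}
(For $J=\mc I$ there is no such $J'$, and the hypothesis of Lemma~\ref{lem:drift} is vacuous.) By (i), inequality \eqref{eq:drift} holds in slots $t_1+2,\ldots,t_2$. Using (ii) and $\Phi_J(t_1+1)\leq\Phi_J(t_1)$, we obtain
\begin{align}
\Phi_J(t_2)\leq\beta_J(t_1)-w-(t_2-t_1-1)\,r+w/2=\beta_J(t_2)+r-w/2\leq\beta_J(t_2).
\end{align}
This contradiction proves \eqref{eq:claim}.

For $J=\emptyset$ and $t=n$, the claim says that receiver $k$ lacks at most $2(|\mc I|+1)\eta n$ dimensions. This holds for all $K$ receivers at once with probability tending to one.

The transmitter now sends each receiver a basis of a complement of $U_k(n)\cap\Omega_k$ in $\Omega_k$, repeating each packet until it is acknowledged. If $R_k>0$, then \eqref{eq:main} with $\Lambda=0$ shows that receiver $k$ is reached in a positive fraction of the slots. With probability tending to one, the final phase therefore ends within $\gamma\eta n$ slots, where $\gamma$ does not depend on $\eta$ or $n$.

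Some fixed value of the seed does at least as well as the average, and this value defines a deterministic linear code. Thus $R/(1+\gamma\eta)$ is achievable. Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
\label{rem:finite}
The proof uses \eqref{eq:main} only for the cuts of the form $\Lambda_J$. For any finite set of actions, the best rates of the scheme are therefore given by a finite linear program whose coefficients can be computed by linear algebra.
\end{remark}

\section{Three Receivers}
\label{sec:three}

To derive Theorem~\ref{thm:three} from Theorem~\ref{thm:main}, we need all cuts and all actions. They are supplied by two lemmas, proved in Appendices~\ref{app:cuts} and~\ref{app:types}.

\begin{lemma}
\label{lem:cuts}
For $K=3$, receiver $k$ has exactly six cuts:
\begin{align}
0,\qquad V_k\cap V_j,\qquad V_k\cap V_l,\qquad V_k\cap(V_j+V_l),\qquad V_k\cap V_j\cap V_l,\qquad V_k\cap V_j+V_k\cap V_l.
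\end{align}
Their mean flows $\sum_TP_s(T)f_\Lambda(A,T)$ are, in this order, the coefficients of $\pi_s$ in \eqref{eq:c1}, \eqref{eq:c2}, \eqref{eq:c2} with $j$ and $l$ exchanged, \eqref{eq:c3}, \eqref{eq:c4} and \eqref{eq:c5}, evaluated at the parameter vector of $A$.
\end{lemma}

\begin{lemma}
\label{lem:types}
Over any field, the parameter vector of a pair $(V,X)$ with $X\subseteq V_1+V_2+V_3$ is a combination of vectors of $\mc P$ with nonnegative integer coefficients.
\end{lemma}

For the converse, divide the parameter vector of an action by $L$. By Lemma~\ref{lem:types} and $x\leq L$, the result lies in $\Theta$. Its average $\theta_s$ under $P(A|s)$ also lies in $\Theta$. The flows in Lemma~\ref{lem:cuts} are linear in the parameters, so \eqref{eq:main} becomes \eqref{eq:c1}--\eqref{eq:c5}. These constraints define a closed set.

For a scalar code, apply Lemma~\ref{lem:types} over $\F_{2^L}$. Dimensions over this field are the $\F_2$-dimensions divided by $L$. Since now $x\leq1$, only rows $1$--$13$ can occur.

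For achievability, let $L$ be even. Parameter vectors add under direct sums. So for each $P\in\mc P$, a direct sum of copies of the action in Table~\ref{tab:types} has parameter vector $LP/x(P)$. In row~7 we take $L/2$ copies over $\F_4$ and regard them as spaces over $\F_2$. Randomizing among these actions and the action with $X=0$ realizes every $\theta_s\in\Theta$. This proves Theorem~\ref{thm:three}.

\section{Discussion}
\label{sec:disc}

\subsection{Packet Splitting and the New Cuts}
Consider three receivers and two states. After the first state, the next packet reaches exactly one receiver, chosen uniformly. After the second, which has stationary probability $\alpha$, it reaches all three. Let $R_\Sigma=R_1+R_2+R_3$.

\begin{prop}
\label{prop:example}
Let $L$ be even.
\begin{itemize}
\item[(i)] For $\alpha=3/16$, the sum capacity among all codes is $3/4$, and linear codes attain it. Scalar linear codes satisfy $R_\Sigma\leq1659/2224<0.746$.
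\item[(ii)] For $\alpha=4/15$, the linear sum capacity is $4/5$, and constraints \eqref{eq:c1}--\eqref{eq:c3} alone would allow more.
\end{itemize}
\end{prop}

\begin{IEEEproof}
For each state, add the flows in \eqref{eq:c1}, \eqref{eq:c3}, \eqref{eq:c4} and \eqref{eq:c5} over the three receivers. Table~\ref{tab:example} lists these four totals, computed from Table~\ref{tab:types}.

\begin{table}[t]
\centering
\caption{Flows in \eqref{eq:c1}, \eqref{eq:c3}, \eqref{eq:c4}, \eqref{eq:c5}, summed over the receivers.}
\label{tab:example}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
 & First state & Second state & & First state & Second state\\ \hline
$P_1$&$1,0,0,0$&$3,0,0,0$&$P_9$&$\frac13,1,\frac13,1$&$1,1,1,1$\\
$P_2$&$\frac23,0,\frac43,0$&$2,0,2,0$&$P_{10}$&$0,1,1,1$&$0,1,3,1$\\
$P_3$&$\frac13,0,\frac73,0$&$1,0,4,0$&$P_{11}$&$0,1,0,\frac83$&$0,1,0,4$\\
$P_4$&$0,0,3,0$&$0,0,6,0$&$P_{12}$&$0,2,0,\frac43$&$0,2,0,2$\\
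$P_5$&$\frac13,0,\frac13,\frac73$&$1,0,1,3$&$P_{13}$&$0,3,0,0$&$0,3,0,0$\\
$P_6$&$0,0,1,\frac73$&$0,0,3,3$&$P_{14}$&$1,0,4,0$&$3,0,6,0$\\
$P_7$&$0,0,0,3$&$0,0,3,3$&$P_{15}$&$\frac23,0,\frac53,3$&$2,0,5,3$\\
$P_8$&$0,0,0,4$&$0,0,0,6$&$P_{16}$&$1,0,1,3$&$3,0,3,3$\\ \hline
\end{tabular}
\end{table}

\emph{Upper bounds.} For an ordering $(k,j,l)$ of the receivers, use \eqref{eq:outer} with $C=\emptyset$, $\{k\}$ and $\{k,j\}$, and with weights $1$, $\frac12$ and $\frac13$. This gives $R_k+R_j/2+R_l/3\leq(1-\alpha)/3+\alpha$. Averaging over the orderings shows that every code satisfies $R_\Sigma\leq6(1+2\alpha)/11$. At $\alpha=3/16$ this equals $3/4$.

Next, weight the four totals by $(\frac23,\frac13,\frac13,\frac14)$. Every row of Table~\ref{tab:example} gives at most $x$ in the first state and at most $2x$ in the second. So linear codes satisfy $\frac{19}{12}R_\Sigma\leq1+\alpha$. At $\alpha=4/15$ this reads $R_\Sigma\leq4/5$.

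With the weights $(\frac34,\frac13,\frac9{28},\frac14)$, rows $1$--$13$ give at most $1$ in the first state and at most $\frac94$ in the second. So scalar codes satisfy $\frac{139}{84}R_\Sigma\leq1+\frac54\alpha$. At $\alpha=3/16$ this is the stated bound.

\emph{Achievability.} Use $\theta_s=P_1$ in the second state. Let $\bar P_{12}$ be the average of the three permutations of $P_{12}$. In the first state choose
\begin{align}
(1-\alpha)\,\theta_s=\begin{cases}\frac38\bar P_{12}+\frac1{16}P_8+\frac3{16}P_{14},&\alpha=3/16,\\[2pt] \frac6{15}\bar P_{12}+\frac1{15}P_8+\frac4{15}P_4,&\alpha=4/15.\end{cases}
\end{align}
In both cases $x=1$, so $\theta_s\in\Theta$. After averaging over the states, all four totals equal $3/4$ in the first case and $4/5$ in the second. The six constraints \eqref{eq:c2} have totals $3/2$ and $28/15$, respectively. By symmetry, $R_k=1/4$ and $R_k=4/15$ are achievable.

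Finally, let $\alpha=4/15$ and $\rho=46/165>4/15$. The choice $(1-\alpha)\theta_s=\rho P_{13}+\frac32\rho P_8+\frac{2}{55}P_1$ in the first state has $x=1$ and satisfies \eqref{eq:c1}--\eqref{eq:c3} with $R_k=\rho$.
\end{IEEEproof}

The gain in part (i) comes from $P_{14}$. Its two generators must travel in the same packet, so that they are erased together. A code that treats a packet as one field symbol cannot do this, however large the field is.

\subsection{Hidden States}
Suppose that $(T_t)$ is any stationary ergodic process and that the terminals observe no state. Let $\mc R_m$ be the region \eqref{eq:main} with $S_{t-1}$ replaced by the window $(T_{t-m},\ldots,T_{t-1})$. Then $\Clin$ is the closure of $\bigcup_m\mc R_m$.

Indeed, Section~\ref{sec:ach} uses only the ergodic theorem for the channel, so every $\mc R_m$ is achievable. For the converse, take a code of length $n$ and a window of length $n$. Pick $t\in[n]$ uniformly and compute $A_t$ from the last $t-1$ entries of the window. By stationarity, this action and the next reception set have the same joint law as $(A_t,T_t)$ in the code. The argument of Section~\ref{sec:converse} then gives $(1-2P_e)R\in\mc R_n$. For $K=3$, each $\mc R_m$ is the linear program of Theorem~\ref{thm:three}.

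\subsection{Other Linear Channels}
Theorem~\ref{thm:main} does not rely on packets being erased as a whole. Suppose that receiver $k$ obtains $H_{k,t}X_t$, where the tuple of random binary matrices $H_{k,t}$ takes the role of $T_t$. An action then specifies an ordered list of $L$ vectors, and $X_k^T$ is the span of the combinations of these vectors given by the rows of $H_k$.

The proofs of Lemmas~\ref{lem:step} and~\ref{lem:drift} do not change. In the final phase, missing bits are sent one at a time along an input direction that the receiver sees with positive probability. So \eqref{eq:main} also gives the linear capacity region of layered erasure channels \cite{LTD}, and of binary versions of the multi-antenna channel with delayed state information \cite{MAT}, for any number of receivers.

\section{Conclusion}
We characterized the rates that linear codes achieve on a broadcast packet erasure channel with feedback, memory and any number of receivers. The answer is a min-cut condition on one time slot, and a stationary random scheme meets it. For three receivers it is a linear program that contains two cuts per receiver beyond the coalition cuts. Our converse for these two cuts relies on intersections of subspaces. We leave open whether they also constrain nonlinear codes, in which case Theorem~\ref{thm:three} would give the capacity region among all codes.

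\appendices

\section{Proof of Lemma \ref{lem:step}}
\label{app:step}
Since $V_k^T=V_k+X_k^T$, the natural map
\begin{align*}
V_k\to V_k^T\big/\big(U+X_k^T+\Lambda(V^T)\big)
\end{align*}
is onto. As $U\subseteq V_k$, the modular law shows that its kernel is $U+M_\Lambda(A,T)$. Hence
\begin{align*}
\Phi_\Lambda(V^T,U+X_k^T)=\dim V_k-\dim\big(U+M_\Lambda(A,T)\big),
\end{align*}
which gives \eqref{eq:step}. The space on the right of \eqref{eq:step} is a quotient of $M_\Lambda(A,T)/\Lambda(V)$, so its dimension is at most $f_\Lambda(A,T)$.

\section{Proof of Proposition \ref{prop:outer}}
\label{app:outer}
Measure information in bits and define
\begin{align*}
h_s(C)=\frac1{nL}\sum_{t=1}^nH(X_t\mid W_C,Y_C^{t-1},G_{t-1},S_{t-1}=s).
\end{align*}
These functions take values in $[0,1]$ and are nonincreasing in $C$. Put $D=C\cup\{k\}$. Then
\begin{align*}
B_k-o(n)&\stackrel{(a)}{\leq}I(W_k;Y_D^n,G_n\mid W_C)\\
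&\stackrel{(b)}{=}\sum_t\sum_s\pi_s\,p_D(s)\,I(W_k;X_t\mid W_C,Y_D^{t-1},G_{t-1},S_{t-1}=s)\\
&\stackrel{(c)}{\leq}nL\sum_s\pi_s\,p_D(s)\,[h_s(C)-h_s(D)].
\end{align*}
Step $(a)$ is Fano's inequality. Step $(b)$ uses the chain rule and the fact that, given $S_{t-1}$, the pair $(S_t,T_t)$ is independent of the messages, $X_t$ and the past. In $(c)$ we drop $Y_k^{t-1}$ from the conditioning of the positive entropy term. The claim follows along a subsequence of codes for which the $h_s$ converge.

\section{Proof of Lemma \ref{lem:drift}}
\label{app:drift}
Condition also on $A_t=A$. Write $\Lambda=\Lambda_J$, $V=V(t-1)$, $U=U_k(t-1)$ and $\varphi=\varphi_t$.

Let $v\in V_k^A\setminus\Lambda(V^A)$. The identity morphism shows that $v\in\Gamma_{A,v}(V^A)$, so $(A,v)\notin J$. Put $J'=J\cup\{(A,v)\}$. Evaluation at $v$ is a linear map from $\Hom(V^A,V)$ onto $\Gamma_{A,v}(V)$, so $\varphi(v)$ is uniform on $\Gamma_{A,v}(V)$. Therefore
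\begin{align*}
\Pr\big[\varphi(v)\in U+\Lambda(V)\big]=2^{-(\Phi_J(t-1)-\Phi_{J'}(t-1))}\leq2^{-w}.
\end{align*}
There are at most $|\mc I|$ such vectors $v$. With probability at least $1-|\mc I|2^{-w}$, the map
\begin{align}
V_k^A/\Lambda(V^A)\to V_k/(U+\Lambda(V)) \label{eq:inj}
\end{align}
induced by $\varphi$ is thus injective.

Since $X_t=\varphi(X^A)$, the map $\varphi$ is also a morphism from $(V^A)^T$ to $V^T$, for every $T$. By \eqref{eq:functor} and \eqref{eq:flow}, it sends $M_\Lambda(A,T)$ into $M_\Lambda((V,X_t),T)$. When \eqref{eq:inj} is injective, the right side of \eqref{eq:step} for the action $(V,X_t)$ is therefore at least $\dim\big(M_\Lambda(A,T)/\Lambda(V^A)\big)=f_\Lambda(A,T)$. Taking $T=T_t$ gives \eqref{eq:drift}.

\section{Proof of Lemma \ref{lem:cuts}}
\label{app:cuts}

\emph{The cuts.} Take $k=1$. Every arrangement of three subspaces is a direct sum of lines $u_C$ and planes $(z_1,z_2,z_3)$. This is the classification of representations of the quiver $D_4$; see \cite{DR}. Applying \eqref{eq:functor} to inclusions and projections shows that selectors respect direct sums. So a selector is determined by its values on the five blocks with $V_1\neq0$, and on each of them it equals $0$ or $V_1$.

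There are morphisms
\begin{align*}
u_1\to\text{plane},\qquad\text{plane}\to u_{12}\to u_{123},\qquad\text{plane}\to u_{13}\to u_{123}
\end{align*}
that map $V_1$ onto $V_1$. For example, the map from the plane to $u_{12}$ has kernel spanned by $z_3$. The set of blocks on which a cut equals $V_1$ is closed under these arrows, and so it cannot contain $u_1$. There are six such sets:
\begin{align*}
\emptyset,\quad\{u_{12},u_{123}\},\quad\{u_{13},u_{123}\},\quad\{\text{plane},u_{12},u_{13},u_{123}\},\quad\{u_{123}\},\quad\{u_{12},u_{13},u_{123}\}.
\end{align*}
They belong, in this order, to the six cuts of the lemma.

\emph{Coalition cuts.} For subspaces $D$, $E$ and $X$, counting dimensions gives
\begin{align}
\dim D\cap(E+X)-\dim D\cap E=\dim X\cap(D+E)-\dim X\cap E. \label{eq:swap}
\end{align}
Let $\Lambda(V)=V_k\cap E(V)$, where $E$ is an expression in the other subspaces. We have
\begin{align}
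M_\Lambda(A,T)=V_k\cap\big(E(V^T)+X_k^T\big). \label{eq:ME}
\end{align}
This is immediate if $k\notin T$. If $k\in T$, it follows from $(V_k+X)\cap E(V^T)+X=(V_k+X)\cap(E(V^T)+X)$. For $E=V_C$, equations \eqref{eq:swap} and \eqref{eq:ME} give \eqref{eq:coalflow}, for any $K$. This yields the flows in \eqref{eq:c1}--\eqref{eq:c3}.

\emph{The cut $V_k\cap V_j\cap V_l$.} Use \eqref{eq:ME} with $E=V_j\cap V_l$.
\begin{itemize}
\item For $T=\{k\}$, we get $M_\Lambda=V_k\cap(V_j\cap V_l+X)$. By \eqref{eq:swap} the flow is $e_k-c_k$.
\item For $T=\{j\}$, we get $M_\Lambda=V_k\cap V_l\cap(V_j+X)$, and the flow is $e_j-i_j$. The case $T=\{l\}$ is symmetric.
\item For $|T|\geq2$, the modular law gives $M_\Lambda=M_*:=V_k\cap(V_j+X)\cap(V_l+X)$. Here $M_*+X=\bigcap_h(V_h+X)$ and $M_*\cap X=V_k\cap X$, so the flow is $\dim M_*-\dim\Delta=d+i_k$.
\end{itemize}
The flow is zero for $T=\emptyset$. This proves \eqref{eq:c4}.

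\emph{The cut $V_k\cap V_j+V_k\cap V_l$.} Let $M_j,f_j$ and $M_l,f_l$ be the spaces and flows \eqref{eq:flow} of the cuts $V_k\cap V_j$ and $V_k\cap V_l$. Then $M_\Lambda=M_j+M_l$. This is immediate if $k\notin T$. If $k\in T$, then $X+V_k^T\cap V_j^T=X+M_j$ and $V_k\cap X\subseteq M_j$, and likewise for $l$, so that $M_\Lambda=V_k\cap(X+M_j+M_l)=M_j+M_l$. Hence
\begin{align*}
f_\Lambda=f_j+f_l-\big(\dim M_j\cap M_l-\dim\Delta\big).
\end{align*}
For $T=\{j\}$ we have $f_j=o_l-i_j$, $f_l=0$ and $M_j\cap M_l=V_k\cap V_l\cap(V_j+X)$, so $f_\Lambda=o_l-e_j$. The case $T=\{l\}$ is symmetric. For $T=\{k\}$ and for $|T|\geq2$ we have $M_j\cap M_l=M_*$, so $f_\Lambda=(o_l-i_j)+(o_j-i_l)-(d+i_k)$. This proves \eqref{eq:c5}.

\section{Proof of Lemma \ref{lem:types}}
\label{app:types}
The parameters \eqref{eq:param} are unchanged by field extension and add under direct sums. We may therefore assume that the field is algebraically closed and that the quadruple $\mathbf Q=(V_1,V_2,V_3,X)$ is indecomposable. We may also assume $x>0$, since otherwise all parameters vanish.

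Let $(a_0;a_1,a_2,a_3,a_4)$ be the dimensions of the ambient space and of the four subspaces, so that $a_4=x$. The \emph{defect} is $\partial=a_1+a_2+a_3+a_4-2a_0$. We use the following standard facts on four subspaces, that is, on representations of the quiver $\widetilde D_4$ \cite{GP,DR,Ringel}.
\begin{itemize}
\item[(F1)] If an indecomposable quadruple has $\partial\neq0$, then $\sum_{h=1}^4(a_h-a_0/2)^2=1$.
\item[(F2)] The indecomposables with $\partial=0$ are called regular and fall into families called tubes. For each $k\in\{1,2,3\}$ there is a tube of rank two, which we call tube $k$. Its two simple objects are the line that lies exactly in $V_k$ and $X$, and the line that lies exactly in $V_j$ and $V_l$. The regular subobjects of a member of this tube form a chain, whose successive quotients alternate between these two lines. The first of them is the \emph{socle}. In all other tubes the dimensions are $(2m;m,m,m,m)$. Images of maps between regular quadruples are regular.
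\item[(F3)] If $\mathbf E$ and $\mathbf Q$ are indecomposable and not in a common tube, and $\mathbf E$ has dimensions $(b_0;b_1,\ldots,b_4)$, then
\begin{align*}
\dim\Hom(\mathbf E,\mathbf Q)=\Big(b_0a_0-\sum_{h=1}^4b_h(a_0-a_h)\Big)^+.
\end{align*}
\end{itemize}
We compute the parameters by applying these facts to a few small indecomposables $\mathbf E$.

\emph{Intersections.} Let $\mathbf E$ be a line that lies in $g$ of the four subspaces. Then $\Hom(\mathbf E,\mathbf Q)$ is the intersection of the corresponding subspaces of $\mathbf Q$. By (F3) its dimension is $(\sum a_h-(g-1)a_0)^+$, where the sum runs over these $g$ subspaces. The only exceptions are the pairs $\{V_k,X\}$ and $\{V_j,V_l\}$ when $\mathbf Q$ is in tube $k$. In that case, by (F2), the pair that contains the socle meets in a line and the other pair meets in $0$. This determines $i_k$, $c_k$, $\dim\Delta$ and $\dim(V_j+V_l)$.

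\emph{The numbers $o_k$.} Let $\mathbf E$ be a plane in which $V_j$, $V_l$ and $X$ are distinct lines and $V_k=0$. Its defect is $-1$. The space $\Hom(\mathbf E,\mathbf Q)$ is isomorphic to the kernel of the summation map on $V_j\times V_l\times X$. So (F3) gives $\dim(V_j+V_l+X)=\min(a_0,a_j+a_l+x)$, and
\begin{align*}
o_k=x+\dim(V_j+V_l)-\min(a_0,a_j+a_l+x).
\end{align*}

\emph{The numbers $e_k$.} Let $\mathbf E$ be a plane in which $V_k$, $X$ and $V_j=V_l$ are three distinct lines. A morphism to $\mathbf Q$ is a pair $(v,y)\in V_k\times X$ with $v+y\in V_j\cap V_l$. Hence $\dim\Hom(\mathbf E,\mathbf Q)=e_k+\dim\Delta$. Unless $\mathbf Q$ is in tube $k$, (F3) gives
\begin{align*}
e_k=\partial^+-\dim\Delta.
\end{align*}
The quadruple $\mathbf E$ lies in tube $k$ and has length two, with socle $V_j=V_l$. Suppose that $\mathbf Q$ also lies in tube $k$. If its socle is in $V_k\cap X$, every nonzero morphism maps $\mathbf E$ onto this socle. Otherwise $\mathbf Q$ has length at least two, because $x>0$, and every nonzero morphism maps $\mathbf E$ isomorphically onto the subobject of length two. In both cases the morphism is unique up to a scalar and $\Delta=0$, so $e_k=1$.

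\emph{The number $d$.} Let $\mathbf E$ have a basis $v_1,v_2,v_3$, with $V_h$ spanned by $v_h$ and $X$ spanned by $v_1-v_2$ and $v_1-v_3$. Its endomorphisms are scalars and its defect is $-1$. A morphism to $\mathbf Q$ is a triple in $V_1\times V_2\times V_3$ whose entries agree modulo $X$. These triples map onto $\bigcap_h(V_h+X)/X$, with kernel $\prod_h(V_h\cap X)$. So (F3) gives
\begin{align*}
d=(\partial+x)^+-i_1-i_2-i_3-\dim\Delta.
\end{align*}

By (F1) and (F2), Table~\ref{tab:families} contains every indecomposable with $x>0$ and $X\subseteq V_1+V_2+V_3$, up to a permutation of the receivers. Substituting its dimensions into the formulas above gives the last column. Every entry of that column is a nonnegative integer combination of vectors of $\mc P$, which proves the lemma.

\begin{table}[h]
\centering
\caption{Indecomposable quadruples and their parameter vectors. Here $m\geq1$ unless another range is given.}
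\label{tab:families}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|l|l|}
\hline
$\partial$ & $(a_0;a_1,a_2,a_3,x)$ & Parameter vector\\ \hline
$-2$&$(2m+1;m,m,m,m)$&$P_{13}$ if $m=1$;\quad $P_{13}+P_8+(m-2)P_7$ if $m\geq2$\\ \hline
$-1$&$(2m+1;m,m,m,m+1)$&$P_{13}+mP_7$\\
$-1$&$(2m+1;m+1,m,m,m)$&$P_{11}+(m-1)P_7$\\
$-1$&$(2m;m,m,m,m-1)$, $m\geq2$&$P_8+(m-2)P_7$\\
$-1$&$(2m;m-1,m,m,m)$&$P_{12}+(m-1)P_7$\\ \hline
$0$&$(2m;m,m,m,m)$, not in tube $1$, $2$ or $3$&$mP_7$\\
$0$&$(2m+1;m+1,m,m,m+1)$, socle in $V_1\cap X$, $m\geq0$&$P_9+mP_7$\\
$0$&$(2m;m,m,m,m)$, socle in $V_1\cap X$&$P_5+(m-1)P_7$\\
$0$&$(2m+1;m,m+1,m+1,m)$, socle in $V_2\cap V_3$&$P_6+(m-1)P_7$\\
$0$&$(2m;m,m,m,m)$, socle in $V_2\cap V_3$&$P_{10}+(m-1)P_7$\\ \hline
$1$&$(2m+1;m+1,m+1,m+1,m)$&$P_4+(m-1)P_7$\\
$1$&$(2m+1;m,m+1,m+1,m+1)$, $m\geq0$&$P_2$ if $m=0$;\quad $P_{15}+(m-1)P_7$ if $m\geq1$\\
$1$&$(2m;m,m,m,m+1)$&$P_{16}+(m-1)P_7$\\
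$1$&$(2m;m+1,m,m,m)$&$P_3+(m-1)P_7$\\ \hline
$2$&$(2m+1;m+1,m+1,m+1,m+1)$, $m\geq0$&$P_1$ if $m=0$;\quad $P_{14}+(m-1)P_7$ if $m\geq1$\\ \hline
\end{tabular}
\end{table}

\end{document}
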